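# The first non-jump of the positive co-degree density, and almost all of its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Halfpap, Lidický and Palmer proved that the positive co-degree density of every family of $r$-graphs lies in $\{0,\frac1r\}\cup[\frac2{2r-1},1]$. Thus every number below $\frac2{2r-1}$ is a jump. We prove that $\frac2{2r-1}$ is not a jump for any $r\ge3$. We also prove that, for $r\geq 20$, every real number in $[\frac2{2r-3},1)$ is a positive co-degree density. The interval previously known to be attained had length less than $10^{-19}$.

## 1. Introduction

For an $r$-graph $H$, let $\delta^+(H)$ be the minimum co-degree of an $(r-1)$-set that lies in an edge, with $\delta^+(H)=0$ if $H$ has no edges. For a possibly infinite family $\mathcal F$ of $r$-graphs, put
$$\gamma^+(\mathcal F)=\lim_{n\to\infty}\frac1n\max\{\delta^+(H): H\text{ is an $\mathcal F$-free $r$-graph on $n$ vertices}\}.$$
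The limit exists [3, 6]. Let $\Gamma_r$ be the set of all such values. A number $\alpha$ is a *jump* if $\Gamma_r\cap(\alpha,\alpha+\varepsilon)=\emptyset$ for some $\varepsilon>0$.

### Previous results

- Halfpap, Lemons and Palmer [3] proved that $\Gamma_r\cap(0,\frac1r)=\emptyset$.
- Balogh, Halfpap, Lidický and Palmer [1, Theorem 2.1] proved that $\Gamma_r\subseteq\{0,\frac1r\}\cup[\frac2{2r-1},1]$. They also showed that $\frac{k-2}{2k-3}\in\Gamma_3$ for $k\ge4$. They asked which $\alpha\ge\frac2{2r-1}$ are jumps, whether $\Gamma_3$ has other elements in $[\frac25,\frac12)$, and whether every $\alpha\in[\frac25,\frac37)$ is a jump for $r=3$.
- Luo [4] determined $\gamma^+$ for many suspensions of graphs. His values are $(q-1)q^{r-1}/(q^r-1)$ for prime powers $q$.
- Gao, Pikhurko, Rong and Sun [2] proved that $[c,1)\subseteq\Gamma_r$ for all $r\ge3$, with the unoptimised constant $c=1-72/(2^{72}+152)$.

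### New results

**Theorem 1.** *For all $r\ge3$ and $m\ge2$,*
$$\Big(r-\frac{3m}{6m-1}\Big)^{-1}\in\Gamma_r .$$
*These numbers strictly decrease to $\frac2{2r-1}$. Hence $\frac2{2r-1}$ is the smallest non-jump.*

For $r=3$ this gives infinitely many densities in $(\frac25,\frac37)$, which answers the last two questions above.

**Theorem 2.** *For every $r\geq3$ we have $[\alpha_r,1)\subseteq\Gamma_r$, where*
$$\alpha_r=\begin{cases}37/38,& r=3,\\ 8/9,&4\le r\le16,\\ 1/2,&17\le r\le19,\\ 2/(2r-3),& r\ge20.\end{cases}$$
*Moreover, $[\frac1{r-1},\frac{11}{11r-12}]\subseteq\Gamma_r$ for every $r\ge3$.*

Together with [1], this gives, for $r\ge20$,
$$\Big\{0,\frac1r\Big\}\cup\Big[\frac2{2r-3},1\Big)\ \subseteq\ \Gamma_r\ \subseteq\ \Big\{0,\frac1r\Big\}\cup\Big[\frac2{2r-1},1\Big].$$
So $\Gamma_r$ is determined outside one interval of length $(1+o(1))r^{-2}$. We do not determine it completely inside that interval. By Lemma 3, all the resulting non-jumps remain non-jumps if only finite families are allowed.

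Lemma 6 adapts the comparison and arc-test construction of [2, Section 2], which builds on work of Mubayi and Zhao [5]. The general plan of amplifying a short interval also appears in [2]. All proofs are given in full.

## 2. Patterns and costs

An *$r$-pattern* $G$ is a nonempty collection of $r$-element multisets, called edges, on a finite vertex set $V$. We write $+$ for multiset union and $v^k$ for $k$ copies of $v$. A *face* is a submultiset of an edge, and a *row* is a face of size $r-1$. For an $(r-1)$-multiset $S$, put $N_G(S)=\{v:S+v\in G\}$.

A pair $(F,w)$, with $\emptyset\ne F\subseteq G$ and $w:V\to[0,\infty)$, is *admissible* if $w(N_F(S))\ge1$ for every row $S$ of $F$. The *cost* $T(G)$ is the minimum of $w(V)$ over admissible pairs. In an optimal pair, every vertex of positive weight lies in an edge of $F$. Let $C_r$ be the set of costs of $r$-patterns.

A homomorphism from an $r$-graph to $G$ is a vertex map sending each edge, with multiplicities, to an edge of $G$.

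**Lemma 3.** *Let $\mathcal G$ be a nonempty set of $r$-patterns, and let $t=\inf_{G\in\mathcal G}T(G)$. Let $\mathcal F$ consist of the $r$-graphs with no homomorphism to a member of $\mathcal G$. Then $\gamma^+(\mathcal F)=1/t$, and this number is a limit of densities of finite subfamilies of $\mathcal F$.*

*In particular, $1/t\in\Gamma_r$ if $t\in C_r$, or if $C_r$ is dense in $[t,t']$ for some $t'>t$.*

*Proof.* An $r$-graph is $\mathcal F$-free exactly when it maps to some $G\in\mathcal G$. Suppose that $\phi:H\to G$ is a homomorphism and that $H$ has an edge. The images of the edges of $H$, with weights $w(v)=|\phi^{-1}(v)|/\delta^+(H)$, form an admissible pair. Hence
$$\delta^+(H)\le |V(H)|/t. \tag{1}$$

Conversely, take an optimal pair $(F,w)$ for $G$. Replace each vertex $v$ by a class of $w(v)n/T(G)+O(1)$ vertices, and at least $r$. Take all $r$-sets that project to edges of $F$. The resulting $n$-vertex $r$-graph is $\mathcal F$-free and has $\delta^+\ge n/T(G)-O(1)$. Thus $\gamma^+(\mathcal F)=\alpha:=1/t$.

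For the statement about finite subfamilies, fix $\varepsilon>0$. Suppose that $\delta^+(H)\ge(\alpha+\varepsilon)n$, where $n=|V(H)|$ is large. Building an edge one vertex at a time shows that $H$ has at least $(\alpha n)^r/r!$ edges. So a random $k$-set spans an edge with probability at least $\alpha^r$.

The probability that the $k$-set contains a row of $H$ with at most $\alpha k$ neighbours in the $k$-set is at most $k^{r-1}e^{-\Omega(\varepsilon^2k)}$, by Hoeffding's inequality. Thus, for some $k=k(r,\alpha,\varepsilon)$, the $r$-graph $H$ has a $k$-vertex subgraph violating (1). That subgraph belongs to $\mathcal F$. ∎

We also use a complementary normalisation. For $t>1$ put $t^*=t/(t-1)$. Say that $S$ *misses* the vertices outside $N_F(S)$. Rescaling shows that
$$T(G)^*=\max\{w(V):\ \emptyset\neq F\subseteq G,\text{ every row of $F$ misses weight at most }1\}. \tag{2}$$

For a pair $(F,w)$ as in (2), **a set $Y$ spanning no edge of $F$ has weight at most 1**. To see this, take an edge with as many elements in $Y$ as possible, and delete an element outside $Y$. The resulting row misses $Y$.

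Put $C_r^*=\{t^*:t\in C_r,\ t>1\}$. Call a pattern $M$ with $T(M)>1$ *full* if it has a weighting of total weight $T(M)^*$ in which every $(r-1)$-multiset misses weight at most 1.

**Lemma 4.**

(a) *$C_r+C_{r'}\subseteq C_{r+r'}$.*

(b) *If $\kappa\in C_r^*$, then $\kappa+1\in C_r^*$, and $\kappa+T(M)^*\in C_r^*$ for every full $r$-pattern $M$.*

*Proof.* (a) Given vertex-disjoint patterns $G,G'$, take all edges $e+e'$ with $e\in G$ and $e'\in G'$. Combining optimal pairs shows that the cost is at most $T(G)+T(G')$.

Conversely, suppose that $(F,w)$ is admissible and $e+e'\in F$. Then $\{f:f+e'\in F\}$, with the restriction of $w$, is admissible for $G$. Hence $w(V(G))\ge T(G)$, and likewise for $G'$.

(b) Let $T(G)^*=\kappa$. We may assume that an optimal pair for $G$ uses all its edges and vertices. To treat $\kappa+1$ simultaneously, allow $M$ to be one vertex of weight 1 with no edges, and read $T(M)^*$ as 1 in that case.

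On the disjoint union of the vertex sets, take the edges of $M$ and all $r$-multisets whose part in $V(G)$ is a nonempty face of $G$. Use the two extremal weightings. A row inside $V(M)$ misses only vertices of $M$, of weight at most 1. Any other row misses only vertices of $G$, again of weight at most 1, because its part in $V(G)$ extends to a row of $G$.

Conversely, take $(F,w)$ as in (2). If $V(G)$ spans no edge of $F$, its weight is at most 1. Otherwise (2) applies to the edges it spans. In both cases $w(V(G))\le\kappa$. Similarly, $w(V(M))\le T(M)^*$. ∎

The pattern $\{v^r\}$ has cost 1 for every $r\ge1$. Thus, for $r\ge2$, Lemma 4 gives $2\in C_r$, and then
$$1+\tfrac1k\in C_r\quad(k\ge1),\qquad\{1,\tfrac32,2,\dots,r-\tfrac12,r\}\subseteq C_r. \tag{3}$$

## 3. The first non-jump

Fix $m\ge1$. Let $U=\{u_i:i\in\mathbb Z_m\}$, $V=\{v_i:i\in\mathbb Z_m\}$ and $X=\{o,p,q\}\cup U\cup V$. Colour some pairs of $X$ as follows, for all $i,j$:

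- **red:** $op,\ pv_i,\ u_iv_j,\ qu_i,\ oq$;
- **blue:** $pu_i,\ ou_i,\ ov_i,\ qv_i$.

The red graph is a blow-up of the 5-cycle $o,p,V,U,q$. The blue graph is a blow-up of the path $p,U,o,V,q$. Both are triangle-free.

Define a 3-graph $G_m$ on $X\cup\{a,c\}$ with the following edges:

- $acx$ for $x\in X$;
- $axy$ for red $xy$, and $cxy$ for blue $xy$;
- $oxy$ for $x\in\{p,q\}$ and $y\in U\cup V$;
- $pu_iv_i$ and $qu_{i+1}v_i$ for all $i$, and $ou_iv_j$ for $i\notin\{j,j+1\}$.

The map $p\leftrightarrow q$, $u_i\mapsto v_i\mapsto u_{i+1}$ is an automorphism. Up to this symmetry, the neighbourhoods are as follows.

| Row | Neighbours | Row | Neighbours |
|---|---|---|---|
| $ac$ | $X$ | $cu_i$ | $a,o,p$ |
| $ao$ | $c,p,q$ | $op$ | $a,U,V$ |
| $ap$ | $c,o,V$ | $ou_i$ | $c,p,q,V\setminus\{v_{i-1},v_i\}$ |
| $au_i$ | $c,q,V$ | $pu_i$ | $c,o,v_i$ |
| $co$ | $a,U,V$ | $pv_i$ | $a,o,u_i$ |
| $cp$ | $a,U$ | $u_iv_j$ | $a$; also $p$ if $i=j$, $q$ if $i=j+1$, and $o$ if neither |

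**Proposition 5.** *We have $T(G_1)=\frac{26}{11}$, and $T(G_m)=3-\frac{3m}{6m-1}$ for $m\ge2$.*

*Proof.* For the upper bounds, use all edges and the following weights.

| | $a$ | $c$ | $o$ | $p,q$ | $u_i,v_i$ | Total | Least neighbourhood weight |
|---|---|---|---|---|---|---|---|
| $m=1$ | 8 | 7 | 1 | 2 | 3 | 26 | 11 |
| $m\ge2$ | $5m-1$ | $4m-1$ | $2m-1$ | $m$ | 1 | $15m-3$ | $6m-1$ |

Now let $(F,w)$ be optimal, and write $N=N_F$. The total weight is less than $5/2$, which has two consequences.

**(A)** Given five rows of $F$, with repetition allowed, some vertex lies in at least three of their neighbourhoods.

**(B)** Suppose that the neighbourhoods of three rows of $F$ are disjoint, except that one vertex $z$ may lie in two of them. Then $z$ does lie in two, and $w(z)>1/2$.

Call $x\in X$ *active* if it lies in an edge of $F$.

**Step 1: $acx\in F$ for every active $x$.**

First observe that
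$$\text{if }z\in\{a,c\},\ w(z)>\tfrac12\text{ and }zx\text{ is a row of }F,\text{ then }acx\in F. \tag{4}$$
Otherwise there is an edge $zxy\in F$ with $y\in X$. Both colours are triangle-free, so $N(zx)$, $N(zy)$ and $\{z\}$ are disjoint. Their total weight exceeds $5/2$, a contradiction.

*Case 1: some four vertices of $X$ span at least three edges of $F$.* All six pairs of these vertices are rows. By symmetry the vertices are $o,p,u=u_i,v=v_j$, and either $ouv\in F$ or $puv\in F$. We show that $w(a),w(c)>1/2$.

- Suppose that $ouv\in F$. Apply (A) to $uv,uv,op,ou,ov$. Only $a$ can occur three times, so $auv,aop\in F$. Then (B) for $au,av,uv$ gives $w(c)>1/2$, and (B) for $uv,op,ao$ gives $w(a)>1/2$.
- Suppose that $puv\in F$, so $i=j$. Apply (A) to $ou,ov,pu,pv,op$. Only $c$ can occur three times, so $cpu\in F$. Then (B) for $cp,pu,uv$ gives $w(a)>1/2$, and (B) for $cp,pu,ou$ gives $w(c)>1/2$.

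Hence $w(X)<3/2$.

Suppose that $x$ is active but neither $ax$ nor $cx$ is a row. Then the link of $x$ in $F$ lies in $X$. It is 3-partite, because an edge meets each of $\{o\},\{p,q\},U,V$ at most once. Discard its isolated vertices. A vertex in its heaviest part has weighted degree at most $\frac23w(X)<1$, contradicting admissibility. So $ax$ or $cx$ is a row, and (4) applies.

*Case 2: no four vertices of $X$ span three edges of $F$.* Suppose first that $x$ lies in an edge $xyz\subseteq X$ of $F$. No vertex of $X$ lies in two of $N(xy),N(xz),N(yz)$. The triangle $xyz$ has exactly two pairs of one colour, so only the corresponding vertex of $\{a,c\}$ can occur twice. Now (B) and (4) give $acx\in F$.

Suppose instead that $x$ lies in no such edge. Then either $acx\in F$, or $zxy\in F$ for some $z\in\{a,c\}$ and $y\in X$. In the latter case $N(xy)=\{z\}$, so $N(zx)$ and $N(zy)$ must intersect. Their only possible common vertex is the other vertex of $\{a,c\}$. So again $acx\in F$.

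**Step 2: all five classes contain active vertices.**

Put $\rho=1-w(c)$ and $\sigma=1-w(a)$. By Step 1, $w(X)\ge1$, and every active $x$ satisfies
$$w(N(ax)\cap X)\ge\rho,\qquad w(N(cx)\cap X)\ge\sigma. \tag{5}$$
Also, the neighbours in $X$ of a blue row have weight at least $\rho$, and those of a red row have weight at least $\sigma$. Since
$$T(G_m)=2+w(X)-\rho-\sigma<\tfrac52 \tag{6}$$
and $w(X)\ge 1$, we have
$$w(X)<2\rho+2\sigma. \tag{7}$$
Triangle-freeness and (5) give $\rho,\sigma\le w(X)/2$. So (7) gives $\rho,\sigma>0$.

Suppose that one class of the red 5-cycle has no active vertex. Label the others $A_1,A_2,A_3,A_4$ along the remaining red path. By (5), an active vertex in $A_1$, $A_2$, $A_4$ or $A_3$ forces, respectively,
$$w(A_2)\ge\rho,\qquad w(A_4)\ge\sigma,\qquad w(A_3)\ge\rho,\qquad w(A_1)\ge\sigma .$$
These implications form a cycle, so all four inequalities hold. This contradicts (7).

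**Step 3: all edges $pu_iv_i$ and $qu_{i+1}v_i$ lie in $F$.**

Put $U'=N(cp)\cap X\subseteq U$ and $V'=N(cq)\cap X\subseteq V$. By (5),
$$w(U'),\,w(V')\ge\sigma,\qquad w(p)+w(q)\ge\rho.$$
Let $u_i\in U'$. Then $pu_i$ is a blue row, so $N(pu_i)\cap X\subseteq\{o,v_i\}$ has weight at least $\rho$. By (7), this set must meet $U'\cup V'\cup\{p,q\}$. Hence $pu_iv_i\in F$ and $v_i\in V'$.

Symmetrically, $v_i\in V'$ implies $qu_{i+1}v_i\in F$ and $u_{i+1}\in U'$. Since $U'\neq\emptyset$, Step 3 follows.

**Step 4: the bound.**

Put $y=w(U\cup V)\ge2\sigma$ and $z=w(p)+w(q)\ge\rho$. Averaging over the blue rows $pu_i$ and $qv_i$ gives $w(o)+\frac y{2m}\ge\rho$.

If $m\ge2$, the red rows $u_0v_0$ and $u_1v_0$ give $z\ge2\sigma$. Therefore
$$w(X)\ge\rho+\Big(1-\frac1{2m}\Big)2\sigma+\Big(1-\frac1{3m}\Big)\rho+\frac{2\sigma}{3m}=\frac{6m-1}{3m}(\rho+\sigma).$$

If $m=1$, applying (5) to $u_0$ and $v_0$ gives $w(o)+z/2\ge\sigma$. Therefore
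$$w(X)=\frac57\Big(w(o)+\frac y2\Big)+\frac27\Big(w(o)+\frac z2\Big)+\frac9{14}y+\frac67z\ge\frac{11}7(\rho+\sigma).$$

Substituting in (6) and using $w(X)\ge1$ gives the stated values. ∎

*Proof of Theorem 1.* By Proposition 5 and Lemma 4(a), $r-\frac{3m}{6m-1}\in C_r$. Apply Lemma 3. All numbers below $\frac2{2r-1}$ are jumps by [1]. ∎

## 4. Systems of graphs

A *$k$-system* consists of graphs $G_1,\dots,G_k$, with loops allowed, on a common finite set $D$. Write $N_i(x)$ for the neighbourhood of $x$ in $G_i$. A nonzero weighting $w:D\to[0,\infty)$ is *feasible* if
$$w(N_i(x))\ge1\quad\text{for all $i$ and all $x$ with }w(x)>0.$$
We consider only systems that have a feasible weighting. The *cost* $\tau\geq1$ is the least total weight of one.

Let $\Sigma_k$ be the closure of the set of costs of $k$-systems. Repeating a graph shows that $\Sigma_k\subseteq\Sigma_{k+1}$.

**Lemma 6.** $[4,5]\subseteq\Sigma_4$.

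*Proof.* Fix $\theta\in(0,1)$ and $m\ge2$. Split the points $j/(3m)$, $0\le j<3m$, into classes $X_0,X_1,X_2$ according to $j\bmod 3$. Add two vertices $f,g$, and define four graphs.

- For $x\in X_i$ and $y\in X_{i+1}$, with indices modulo 3, put $xy$ in $G_1$ if $x<y$ and in $G_2$ otherwise. Put $fg$ and $gg$ in both graphs.
- In $G_3$, join $x\in X_1$ to $f$ and to the points of $X_2$ in the circular arc $(x,x+\theta]$. Add all pairs and loops inside $X_2$, and join $g$ to all of $X_0$.
- Define $G_4$ like $G_3$, with $X_1$ and $X_2$ exchanged.

Give each point weight $1/m$, give $f$ weight $1-\theta$, and give $g$ weight 1. Every neighbourhood then has weight at least $1-1/m$. Hence $\tau\le(5-\theta)\frac m{m-1}$, and it suffices to prove $\tau\ge5-\theta$.

Let $w$ be feasible, and discard the points of weight zero. The graph $G_3$ shows that some point remains. Then $G_1$ shows that points remain in at least two classes.

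Put $W_i(t)=w(X_i\cap[0,t])$ and $e_i=w(X_i)-1$. For $\{i,j,k\}=\{0,1,2\}$ and $x\in X_k$, feasibility in $G_1$ and $G_2$ says that $W_i(x)+w(X_j)-W_j(x)\ge1$. Equivalently,
$$W_j(x)\le W_i(x)+e_j. \tag{8}$$
Applying this at the largest point outside $X_i$ shows that $e_i\ge0$. In particular $X_0$ is nonempty, so $w(g)\ge1$. Put $E=e_0+e_1+e_2$.

Choose $i\in\{1,2\}$ and $x\in X_i$ maximising $W_i(x)-x$. By symmetry, assume $i=1$. We claim that
$$W_1(x)\le W_2(x)+e_0+e_1. \tag{9}$$
Let $z$ be the least point of $X_0\cup X_2$ greater than $x$.

- If there is no such point, then $W_2(x)\ge1$, and (9) holds.
- If $z\in X_0$, then (8) gives $W_1(x)\le W_1(z)\le W_2(z)+e_1=W_2(x)+e_1$.
- If $z\in X_2$, then (8) at $z$ and at $x$ gives $W_1(x)\le W_0(z)+e_1=W_0(x)+e_1\le W_2(x)+e_0+e_1$.

Next we claim that $X_2\cap(x,x+\theta]$ has weight at most $\theta+E$. Assume that this set is nonempty, and let $y$ be its last point along the arc. By the choice of $x$ and (9),
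$$W_2(y)-W_2(x)\le y-x+e_0+e_1.$$
If $y>x$, the left side is the weight in question, and $y-x\le\theta$. If $y<x$, the weight exceeds the left side by $1+e_2$, and $1+y-x\le\theta$. This proves the claim.

Feasibility at $x$ in $G_3$ now gives $w(f)\ge1-\theta-E$. So the total weight is at least $(3+E)+1+(1-\theta-E)=5-\theta$. ∎

**Lemma 7.** $[4,\infty)\subseteq\Sigma_5$ *and* $\Sigma_7=[1,\infty)$.

*Proof.* We use two operations.

*Adding a path.* Take a $k$-system of cost $\tau$ on $D$, and add vertices $g_1,\dots,g_m$. In a new graph $G_{k+1}$, join $g_1$ to all of $D$. Put $g_ig_{i+1}$ in $G_1$ for odd $i$ and in $G_{k+1}$ for even $i$. Give each new vertex a loop in every graph in which it is still isolated.

Positive weight propagates in both directions along the path $D,g_1,\dots,g_m$. Hence a weighting is feasible exactly when its restriction to $D$ is feasible and every $w(g_i)\ge1$. We obtain a $(k+1)$-system of cost $\tau+m$.

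*Joining.* Take disjoint $k$-systems of costs $\tau_1,\tau_2>1$, and add all cross pairs to every graph. As in (2), $\tau^*$ is the largest total weight for which each vertex of positive weight has non-neighbourhood of weight at most 1 in every graph. So the new $k$-system has $\tau^*=\tau_1^*+\tau_2^*$.

Adding paths to the systems of Lemma 6 gives $[4,\infty)\subseteq\Sigma_5$. The corresponding values of $\tau^*$ are dense in $[1,\frac43]$. Joining two or more such systems gives values of $\tau^*$ dense in $[2,\frac83]\cup[3,\infty)$. In particular, $[1,\frac32]\subseteq\Sigma_5$.

Adding a path now gives $[2,\frac52]\subseteq\Sigma_6$, with $\tau^*$ dense in $[\frac53,2]$. Joining these systems to systems with $\tau^*$ close to 1 fills in $[\frac83,3]$. So the values of $\tau^*$ for 6-systems are dense in $[2,\infty)$, which means $[1,2]\subseteq\Sigma_6$. Adding paths once more finishes the proof. ∎

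Deleting the vertices of weight zero in an optimal weighting preserves the cost of a system. From now on, each system therefore comes with a weighting $\omega$ such that $\omega(D)=\tau$ and $\omega(N_i(x))\ge1$ for **all** $x$ and $i$.

## 5. From systems to patterns

Let $H$ be an $r$-pattern on $X$, where $r\ge3$. Its *cone* $\widehat H$ has one new vertex $a$. Its edges are those of $H$, together with $a+S$ for every $(r-1)$-multiset $S$ on $X$.

**Lemma 8.** *Suppose that $X$ has a weighting $\omega$ of total weight $L$ such that $\omega(N_H(S))\ge1$ for every $(r-1)$-multiset $S$ on $X$. Then $T(\widehat H)\le2-1/L$.*

*Suppose further that this inequality is strict. Let $(F,w)$ be optimal, put $s=w(X)-1$ and $d=1-w(a)$, and call $Y\subseteq X$ **heavy** if $w(Y)>s$. Then:*

(i) *$s\ge0$, $\ s+1/L<d\le1$, and $w(X)<Ld$.*

(ii) *Every row $S$ of $F$ inside $X$ has $w(N_H(S))\ge d$. In particular, $N_H(S)$ is heavy.*

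(iii) *If $S$ is a face of $F$ inside $X$ with $|S|\le r-2$, and $Y$ is heavy, then $S+y$ is a face of $F$ for some $y\in Y$.*

*Proof.* For the upper bound, use $\omega/L$ on $X$ and weight $1-1/L$ on $a$.

Let $S$ be a face as in (iii). Some row containing $S$ does not have $a$ as a neighbour: take a row containing $S+a$ if there is one, and any row containing $S$ otherwise. Its neighbourhood lies in $X$ and has weight at least $1=w(X)-s$. Hence it meets every heavy set. This proves (iii), and the case $S=\emptyset$ gives $s\ge0$.

The inequality $2+s-d<2-1/L$ gives $d>s+1/L$. Since $L\geq1$, we get $Ld>Ls+1\ge w(X)$. Finally, (ii) follows from $N_F(S)\subseteq N_H(S)\cup\{a\}$. ∎

By (iii), we may start from the empty face, or from any vertex of $X$ of positive weight, and complete it to a row using prescribed heavy sets. Repetitions are allowed.

In each of the next three propositions we first verify the hypothesis of Lemma 8. We then assume strict inequality and reach a contradiction, using the notation of that lemma.

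**Proposition 9.** *$C_3$ is dense in $[\frac{21}{11},2]$.*

*Proof.* Take a 5-system of cost $\tau$ on $D$. Let $G_6$ be the complete graph on $D$ with all loops. Define $H$ on $X=\mathbb Z_7\cup D$ with these edges:

- $ijk$ with $i+j+k=0$ in $\mathbb Z_7$, except $000$;
- $00x$ for $x\in D$;
- $ixy$ for $1\le i\le6$ and $xy\in G_i$.

Put $Z=\mathbb Z_7\setminus\{0\}$. For $(i,j)\ne(0,0)$ we have $N_H(ij)=\{-i-j\}$. For $x,y\in D$ and $i\in Z$, we have
$$N_H(00)=D,\qquad N_H(0x)=\{0\},\qquad N_H(ix)=N_i(x),\qquad 6\in N_H(xy)\subseteq Z.$$
Extend $\omega$ by weight 1 on each element of $\mathbb Z_7$. Then Lemma 8 applies with $L=7+\tau$.

Assume strict inequality. By (ii), one of $\{0\},D,Z$ is heavy. If $\{0\}$ is heavy then so is $D$, and if $D$ is heavy then so is $Z$. Thus $Z$ is heavy.

A row inside $Z$ gives an element of $\mathbb Z_7$ of weight at least $d$. If that element is 0, a row $0i$ with $i\in Z$ gives a nonzero one. If $i\in Z$ has weight at least $d$, the row $ii$ gives $w(-2i)\ge d$. Since $-2$ generates the multiplicative group modulo 7, every element of $Z$ has weight at least $d$. The rows $\{1,6\}$ and $00$ then give $w(0)\ge d$ and $w(D)>0$.

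For every $x\in D$ of positive weight, the rows $ix$ give $w(N_i(x))\ge d$. So $w/d$ is feasible on $D$, and $w(D)\ge\tau d$. Hence $w(X)\ge Ld$, contradicting (i).

Thus $T(\widehat H)=2-\frac1{7+\tau}$. By Lemma 7, $\tau$ ranges over a set dense in $[4,\infty)$. ∎

**Proposition 10.** *For $r\ge17$, $C_r$ is dense in $[\frac32,2]$.*

*Proof.* Take a 7-system of cost $\tau$. Replacing each vertex by two twins preserves the cost. So we may assume that $D=D_1\sqcup D_2$ with $\omega(D_1)=\omega(D_2)=\tau/2$.

Let $X=D\cup\{b_1,b_2\}$. Call $\{b_1\},D_1,\{b_2\},D_2$ the four *classes*, and call $P_i=\{b_i\}\cup D_i$ the two *halves*. There are two versions of the construction.

- **Version I**, used only for $\tau<2$: put $\omega(b_1)=\omega(b_2)=\frac12$ and $L=1+\tau$.
- **Version II**: put $\omega(b_1)=\omega(b_2)=1$ and $L=2+\tau$.

The *index* of a multiset is its number of elements in $P_2$, counted with multiplicity. All $r$-multisets on $X$ are edges of $H$, except the following.

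1. Multisets contained in one half.
2. In Version II only, multisets with $r-1$ elements in one half and the remaining element in the $D$-class of the other half.
3. Multisets of index 3 or 4 that meet only two classes.
4. Multisets with exactly one element in $D$ and between 6 and 13 copies of $b_2$.
5. Multisets with exactly two elements $x,y$ in $D$ and exactly $5+i$ copies of $b_2$, where $1\le i\le7$ and $xy\notin G_i$.

*The hypothesis of Lemma 8.* Any two classes have total $\omega$-weight at least 1. Rules 4 and 5 concern only indices $6,\dots,14$. No rule concerns indices $2$, $5$ or $15,\dots,r-2$. Let $S$ be an $(r-1)$-multiset of index $j$.

- If $j\in\{0,r-1\}$, then $N_H(S)$ is the opposite half in Version I, and its vertex $b_i$ in Version II.
- If $j\in\{1,2,4,5\}$ or $14\le j\le r-2$, then $N_H(S)$ contains a half.
- If $j=3$, then $N_H(S)$ contains at least two classes.
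- If $6\le j\le13$, only rules 4 and 5 matter. If $S$ has no element in $D$, then $b_1,b_2\in N_H(S)$. If it has exactly one, say $x$, then $N_H(S)$ contains some $N_i(x)$. If it has at least two, then $D\subseteq N_H(S)$.

In every case $\omega(N_H(S))\ge1$.

*Equality.* Assume strict inequality in Lemma 8. Since $s<1$ and $w(X)=1+s$, one half is heavy. By rule 1, a row inside it shows that the other half has weight at least $d$. Repeating this, both halves have weight at least $d$. We claim that
$$\{b_1\}\text{ and }\{b_2\}\text{ are heavy},\qquad w(D)>0,\qquad w(b_1)+w(b_2)\ge(L-\tau)d. \tag{10}$$

Rule 3, applied to a row of index 3, gives the following fact.

$(\ast)$ *If two classes in different halves are heavy, then the other two classes have total weight at least $d$.*

In Version II, rows inside the halves give $w(b_1),w(b_2)\ge d$ by rules 1 and 2. Then $(\ast)$ gives $w(D)>0$, proving (10).

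In Version I, we have $L<3$ and $1+s\ge2d>2s+2/L$. Hence $s<1-2/L<1/L$, so $d>2s$. Each half $P_i$ therefore contains a heavy class $Y_i$. Let $Y_i'$ be its other class. By $(\ast)$, one of $Y_1',Y_2'$ is heavy, say $Y_1'$.

Suppose that $y:=w(Y_2')\le s$. Two applications of $(\ast)$, together with $w(P_2)\ge d$, show that each of the other three classes has weight at least $d-y$. Then
$$1+s\ge3d-2y\ge3d-2s>s+3/L>s+1,$$
a contradiction. So all four classes are heavy. Applying $(\ast)$ to $D_1,D_2$ completes the proof of (10).

Now let $x\in D$ have positive weight, and let $1\le i\le7$. By (10) and (iii),
$$x+b_2^{\,5+i}+b_1^{\,r-7-i}$$
is a row of $F$. By rules 4 and 5, its neighbourhood in $H$ is $N_i(x)$. Hence $w/d$ is feasible on $D$, and $w(D)\ge\tau d$. With (10), this gives $w(X)\ge Ld$, contradicting (i).

Thus $T(\widehat H)=2-1/L$. By Lemma 7, the two versions together give values of $L$ dense in $[2,\infty)$. ∎

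The last proposition is needed only for small $r$.

**Proposition 11.** *$C_r^*$ is dense in $[9,10]$ for every $r\ge4$, and $C_3^*$ is dense in $[38,39]$.*

*Proof.* **The case $r\ge4$.** Take a 7-system of cost $\tau$ on $D$. Let $X$ have the nine classes $D,\{b_0\},\dots,\{b_7\}$. All $r$-multisets on $X$ are edges of $H$, except:

- those inside one class;
- $x+b_0+b_i^{r-2}$, for $x\in D$ and $1\le i\le7$;
- $x+y+b_i^{r-2}$, for $x,y\in D$ and $1\le i\le7$ with $xy\notin G_i$.

Use the weights $\omega/\tau$ on $D$, $1/\tau$ on $b_0$, and 1 on every other $b_i$. The total weight is $K=8+1/\tau$. For $i\geq1$, the multiset $x+b_i^{r-2}$ misses $b_0$ and $D\setminus N_i(x)$, of total weight at most 1. Since $r\ge4$, every other $(r-1)$-multiset misses at most one class. After rescaling, Lemma 8 applies with $L=K/(K-1)$.

Assume strict inequality, and put $h=1+s-d$. Then $s\le h<1/K$. Every row of $F$ inside $X$ misses weight at most $h$ in $H$. A heavy class contains a row, and that row misses the whole class. So every class, heavy or not, has weight at most $h$.

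If some class were not heavy, we would have $1+s\le8h+s$, which is impossible. So all classes are heavy.

By the definition of $\tau$, there are $x\in D$ of positive weight and $i$ with $w(N_i(x))\le w(D)/\tau\le h/\tau$. The row $x+b_i^{r-2}$ gives $w(b_0)+w(D)\le h+h/\tau$. Therefore $w(X)\le Kh<1$, contradicting $s\geq0$.

Thus $T(\widehat H)=1+1/K$, so $T(\widehat H)^*=9+1/\tau$. Apply Lemma 7.

**The case $r=3$.** Take $H,X,L,\omega$ from the proof of Proposition 9. The values $\kappa=T(\widehat H)^*=2+\frac1{L-1}$ are dense in $[2,2.1]$. Define $M$ on $X\cup\{a,a',a''\}$ by taking all 3-multisets except:

- the non-edges of $H$ inside $X$;
- $aaa$, $a'a'a'$ and $a''a''a''$;
- $aa'x$ for $x\in\mathbb Z_7$, and $aa''x$ for $x\in D$.

Use the weights $\omega/(L-1)$ on $X$ and 1 on the new vertices. Every pair misses weight at most 1, and the total weight is $\kappa+2$.

Conversely, take $(F,w)$ as in (2) for $M$. Each new vertex has weight at most 1. If no row of $F$ lies inside $X$, then $w(X)\le1$, and the total weight is at most $4\le\kappa+2$.

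Otherwise, form $F'\subseteq\widehat H$ from the edges of $F$ inside $X$ and the edges $a+S$, where $S$ is a row of $F$ inside $X$. Give its apex the weight $y=\min\{w(a),w(a'),w(a'')\}$. Rows of $F'$ inside $X$ miss weight at most 1.

A row $ax$ of $F'$ misses $a$ and the set $Y$ of those $x'\in X$ for which $xx'$ is not a row of $F$. Every row of $F$ containing $x$ misses $Y$. One such row also misses a new vertex: take $ax$ if it is a row of $F$, and any such row otherwise. Hence $y+w(Y)\le1$.

Applying (2) to $F'$ gives $w(X)+y\le\kappa$, so the total weight is at most $\kappa+2$. Thus $M$ is full and $T(M)^*=\kappa+2$.

Finally, use Lemma 4(b) to add nine such patterns $M$ to one cone $\widehat H$. The resulting values are dense in $[38,39]$. ∎

## 6. Proof of Theorem 2

By (3), $1/\alpha_r\in C_r$. By Lemma 3, the first assertion follows once $C_r$ is dense in $[1,1/\alpha_r]$.

Lemma 4(b) shows that $C_r^*$ is closed under adding 1. Hence Propositions 10 and 11 show that $C_r^*$ is dense in

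- $[38,\infty)$ for $r=3$;
- $[9,\infty)$ for $r\ge4$;
- $[2,\infty)$ for $r\ge17$.

Equivalently, $C_r$ is dense in $[1,\frac{38}{37}]$, $[1,\frac98]$ and $[1,2]$, respectively. This settles $r\le19$.

Let $r\ge20$. Each of $C_r,C_{r-1},C_{r-2},C_{r-3}$ is dense in $[1,2]$. Since $1\in C_1$, Lemma 4(a) shows that $C_r$ is dense in $[1,5]$.

By Proposition 5, Lemma 4(a) and (3), the set $C_3$ contains
$$\frac52,\ \frac{27}{11},\ \frac{26}{11},\ 2+\frac13,\ 2+\frac14,\ 2+\frac15,\ \dots$$
This sequence decreases to 2 in steps of at most $\frac1{11}$. By Proposition 9, $C_3$ is also dense in $[2-\frac1{11},2]$. So Lemma 4(a) shows that $C_6$ is dense in $[4,\frac92]$.

Adding the costs $1,\frac32,2,\dots,r-6$ from $C_{r-6}$ shows that $C_r$ is dense in $[5,r-\frac32]$. Hence $C_r$ is dense in $[1,r-\frac32]$, as required.

Finally, for every $r\ge3$, Proposition 9 and Lemma 4(a) show that $C_r$ is dense in $[r-\frac{12}{11},r-1]$. It also contains $r-1$. Lemma 3 gives $[\frac1{r-1},\frac{11}{11r-12}]\subseteq\Gamma_r$. ∎
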